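\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\OOO}{\mathcal O}
\newcommand{\XXX}{\mathcal X}
\newcommand{\Qp}{\mathcal Q}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\angl}[1]{\langle #1\rangle}

\begin{document}

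\title[Kummer type quotients in characteristic $2$]
{On Kummer type quotients in characteristic $2$ and the Fermat cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field containing $\F_4$, the Kummer type construction of Schr\"oer and Kond\=o--Schr\"oer induces a bijection from the rational points of the Fermat cubic surface, taken modulo its automorphisms, to the isomorphism classes of $K3$ surfaces with Picard number $22$ and Artin invariant $\le 3$. The bound $3$ remains valid when the self-product of the cuspidal cubic is divided by an arbitrary finite group scheme.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field of characteristic $2$, not necessarily perfect, with algebraic closure $\bar k$. For a $K3$ surface $X$ over $k$, we put $\NS(X):=\Pic(X_{\bar k})$, and we reserve the term \emph{Picard number} for the rank of $\Pic(X)$. If $\NS(X)$ has rank $22$, then $X$ is said to be \emph{supersingular}. In this case the discriminant of $\NS(X)$ is $-2^{2\sigma(X)}$, where $\sigma(X)\in\{1,\dots,10\}$ is the \emph{Artin invariant}~\cite{Artin}.

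In odd characteristic, the supersingular $K3$ surfaces with Artin invariant $\le 2$ are Kummer surfaces (Ogus~\cite{Ogus}). In characteristic $2$, the Kummer quotient of a supersingular abelian surface is rational (Shioda~\cite{ShiodaK}, Katsura~\cite{Katsura}). Schr\"oer~\cite{Sch} found a substitute, in which the abelian surface is replaced by $C\times C$, where
$$
C=\Spec k[u]\cup\Spec k[u^{-2},u^{-3}]
$$
is the cuspidal cubic, and the involution is replaced by an action of $\alpha_2$. Kond\=o and Schr\"oer~\cite{KS} extended the construction to $\mu_2$.

We put the two constructions into one family. Consider the smooth cubic surface
$$
S\;:\;ab(a+b)=cd(c+d)
$$
in $\P^3$. Over $\F_4$ it is isomorphic to the Fermat cubic. Its geometric automorphism group $\Aut(S)$ has order $25920$, and all of its elements are defined over $\F_4$. For a point $p=(a,b,c,d)$ of $S$, we put
$$
\lambda:=a^2+ab+b^2,\qquad \mu:=c^2+cd+d^2,\qquad \tau:=ab(a+b)=cd(c+d),
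$$
so that
$$
f_{a,b}(u):=u(u+a)(u+b)(u+a+b)=u^4+\lambda u^2+\tau u .
$$
Let $u$ and $v$ be the coordinates on the two factors of $C\times C$. The global vector field
\begin{equation}\label{eq:delta}
\delta_p:=f_{a,b}(u)\frac{\partial}{\partial u}+f_{c,d}(v)\frac{\partial}{\partial v}
\end{equation}
satisfies $\delta_p^{[2]}=\tau\delta_p$. It generates a group scheme $G_p$, which is $\mu_2$ on the open set $S^\circ:=\{\tau\ne0\}$ and $\alpha_2$ on its complement. We denote by $X_p$ the minimal resolution of $Z_p:=(C\times C)/G_p$. Rescaling $u$ and $v$ shows that these surfaces depend only on the point of $\P^3$. Schr\"oer's surface $X_{r,s}$ is $X_p$ for $p=(\sqrt r,0,\sqrt s,0)$. The following is known.

\begin{theorem}[\cite{Sch,SZ,KS}]\label{thm:known}
Suppose that $k$ is algebraically closed.

{\rm(1) (Schr\"oer)} The surface $X_{r,s}$ is a supersingular $K3$ surface. Its Artin invariant is $1$ if $[r:s]\in\P^1(\F_4)$, and $2$ otherwise.

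{\rm(2) (Shimada--Zhang)} Every supersingular $K3$ surface with $\sigma\le2$ is isomorphic to some $X_{r,s}$.

{\rm(3) (Kond\=o--Schr\"oer)} The surfaces $X_p$ with $p\in S^\circ$ are exactly the supersingular $K3$ surfaces with $\sigma\le3$.
\end{theorem}

Our main result turns the existence statements (2) and (3) into a classification, and removes the hypothesis on the ground field.

\begin{theorem}\label{thm:main}
Let $k$ be an arbitrary field of characteristic $2$.

{\rm(1)} If there is a $K3$ surface over $k$ with Picard number $22$ and Artin invariant $\le3$, then $k$ contains $\F_4$.

{\rm(2)} If $k$ contains $\F_4$, then $p\mapsto X_p$ induces a bijection from $S(k)/\Aut(S)$ to the set of $k$-isomorphism classes of such $K3$ surfaces.

{\rm(3)} We have $\sigma(X_p)\le2$ if and only if $p$ lies on one of the $27$ lines of $S$, and $\sigma(X_p)=1$ if and only if $p\in S(\F_4)$.
\end{theorem}

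Any supersingular $K3$ surface acquires Picard number $22$ over a finite separable extension. Thus, when $\sigma\le 3$, no inseparable extension is needed to present it as a Kummer type quotient. For finite fields, the restriction in (1) goes back to Artin~\cite[(6.8)]{Artin}. On a line of $S$, Theorem~\ref{thm:main} gives the following form of the theorem of Shimada and Zhang.

\begin{corollary}\label{cor:line}
Suppose that $k\supset\F_4$. The $K3$ surfaces over $k$ with Picard number $22$ and Artin invariant $\le2$ are exactly the surfaces $X_{r,s}$, where $r$ and $s$ are squares in $k$, not both zero. Two of them, $X_{r,s}$ and $X_{r',s'}$, are isomorphic if and only if $[r:s]$ and $[r':s']$ are in the same orbit of $\PGL_2(\F_4)$. Hence $J(s/r)\in\P^1(k)$ is a complete invariant, where
$$
J(t):=(t^{16}+t)^5/(t^4+t)^{17}.
$$
\end{corollary}

Shimada and Zhang~\cite{SZ} asked how Schr\"oer's parameter line is related to the moduli curves of polarized surfaces constructed by Shimada~\cite{Shimada2}. Shimada asked in~\cite{Shimada2} whether his list of isomorphism correspondences between these curves is complete. Both questions are answered in Corollary~\ref{cor:shimada}.

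The existence statement also holds in families. The base may be non-reduced, and it is not assumed to be of characteristic $2$.

\begin{theorem}\label{thm:family}
Let $R$ be a noetherian local ring with residue field $k$, and let $\XXX$ be a smooth proper $R$-scheme whose closed fiber $X$ is a supersingular $K3$ surface with $\sigma(X)\le3$. Suppose that $\Pic(\XXX)\to\NS(X)$ is surjective. Then $R$ contains the field $\F_4$, and $\XXX$ is a simultaneous minimal resolution of $(C\times C)_R/G_p$ for some $p\in S^\circ(R)$.
\end{theorem}

One may hope to reach higher Artin invariants by dividing the same surface $C\times C$ by larger group schemes. This is impossible.

\begin{theorem}\label{thm:sharp}
Suppose that $k$ is algebraically closed. A $K3$ surface is birational to the quotient of $C\times C$ by an action of a finite group scheme if and only if it is supersingular with Artin invariant $\le3$.
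\end{theorem}

Theorem~\ref{thm:main} is proved in the following way. We fix a lattice $N$ of discriminant $-2^6$, and attach to each embedding $N\to\NS(X)$ a period, which is a subspace of $(N^\vee/N)\otimes\bar k$. The discriminant form of $N$ is identified with the Pl\"ucker quadric of lines in $\P^3$. By a residue calculation, the period of $X_p$ is the orthogonal complement of the pencil of lines tangent to $S$ at $p$. On the other hand, a suitable embedding $N\to\NS(X)$ determines thirty curves on $X$, from which we reconstruct a point of $S$ without extracting any roots. Changing the embedding by an isometry of $N$ then moves this point through its $\Aut(S)$-orbit.

Several ingredients come from earlier work. The use of the Rudakov--Shafarevich classification of lattices to produce half-lines on a double plane is the method of~\cite{SZ}. The thirty curves, and the fact that they characterize the $\mu_2$-quotients over an algebraically closed field, are due to~\cite{KS}. The description of $N$ by $21$ nodes follows~\cite{Shimada1}. Our period is a variant, in Hodge cohomology, of the periods of Ogus~\cite{Ogus} and Rudakov--Shafarevich~\cite{RS}, and a Fermat surface already occurs in~\cite{Ogus} as the period space for $\sigma=3$ in odd characteristic. We do not use a Torelli theorem. Matsumoto~\cite{Mat} has studied inseparable Kummer surfaces whose coverings are more general than $C\times C$; these are not treated here.

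The lattice $N$ and its relation to $S$ occupy~\S\ref{sec:lattice}. Markings and periods are introduced in~\S\ref{sec:NS}. After a calculation with logarithmic forms in~\S\ref{sec:log}, we determine the period of $X_p$ in~\S\ref{sec:zariski}. Theorems~\ref{thm:main} and~\ref{thm:family} are proved in~\S\ref{sec:proof}, and Theorem~\ref{thm:sharp} in~\S\ref{sec:sharp}.

\section{Preliminaries on lattices}\label{sec:lattice}

\subsection{The lattice $N$}
Let $\omega,\bar\omega$ be the elements of $\F_4\setminus\F_2$. We put
$$
V:=\F_2^2,\qquad \Qp:=\{0,1,\omega,\bar\omega,\infty\},\qquad I:=(V\times V)\sqcup\Qp .
$$
The following nine subsets of $I$ are called \emph{blocks}:
$$
\Qp,\qquad (i*):=(\{i\}\times V)\cup\{\infty\},\qquad (*j):=(V\times\{j\})\cup\{0\}\qquad(i,j\in V).
$$
Each block has five elements, and two distinct blocks have exactly one element in common. Let $N_0$ be the lattice with orthogonal basis $h$, $e_\nu$ $(\nu\in I)$, where $h^2=2$ and $e_\nu^2=-2$. For a block $B$, we put
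$$
\ell_B:=\frac12\Bigl(h-\sum_{\nu\in B}e_\nu\Bigr).
$$
These vectors are mutually orthogonal of square $-2$. Together with $N_0$ they generate an even hyperbolic lattice $N$ of rank $22$. The only non-trivial relation among the $\ell_B$ in the $\F_2$-space $N/N_0$ is $\sum_{B\ne\Qp}\ell_B=0$. Hence $[N:N_0]=2^8$. Since $N^\vee\subset\frac12N_0$, the group $N^\vee/N$ is $2$-elementary of order $2^6$.

Let $\Delta$ be the space of functions $A:I\to\F_2$ such that
\begin{equation}\label{eq:Delta}
A|_{V\times V}\text{ is bi-additive},\quad A(0)=A(\infty)=0,\quad A(1)+A(\omega)+A(\bar\omega)=0 .
\end{equation}
It has dimension $6$. The support of $A\in\Delta$ meets each block in an even number of points, so $v_A:=\frac12\sum_{A(\nu)=1}e_\nu$ belongs to $N^\vee$. A bilinear form on $V\times V$ of rank $1$ or $2$ takes the value $1$ at $4$ or $6$ points, respectively. Therefore $v_A^2\in\Z$, and
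$$
q(A):=v_A^2\bmod 2
$$
is the orthogonal sum of the determinant of $A|_{V\times V}$ and the anisotropic form on the plane of the functions $A|_{\Qp}$. This quadratic form is non-degenerate. It follows that $A\mapsto v_A$ is an isomorphism $\Delta\cong N^\vee/N$, and that the orthogonal group $O(\Delta)=O_6^-(\F_2)$ has order $51840$.

Since $N$ is even, indefinite and $2$-elementary, Nikulin's theorem~\cite[Theorem 3.6.3]{Nikulin} says that
\begin{equation}\label{eq:nikulin}
O(N)\to O(\Delta)\quad\text{is surjective.}
\end{equation}
We write $\iota$ for the isometry of $N$, or of $\Delta$, that exchanges the indices $\omega$ and $\bar\omega$.

The even overlattices $N_M$ of $N$ correspond to the subspaces $M\subset\Delta$ on which $q$ vanishes. We call $A\in\Delta$ \emph{special} if $A|_{\Qp}=0$ and $A|_{V\times V}$ has rank $1$.

\begin{lemma}\label{lem:roots}
{\rm(1)} If $M$ has no special elements, then the vectors of square $-2$ in $N_M$ orthogonal to $h$ are the $\pm e_\nu$.

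{\rm(2)} There are such subspaces $M$ of dimension $0$, $1$ and $2$.
\end{lemma}

\begin{proof}
(1) Any other such vector is of the form $r=\frac12\sum_{\nu\in T}\pm e_\nu$, where $|T|=4$ and $T$ meets each block evenly. If $T$ contained $0$ or $\infty$, then the five blocks through that index would force $|T|\ge6$. Hence $T$ meets $V\times V$, with an even number of points in every row and column. So $T=\{i,i'\}\times\{j,j'\}$. Its characteristic function is $(\alpha+\varepsilon)\otimes(\beta+\varepsilon')$, where $\alpha,\beta$ are non-zero linear forms on $V$ and $\varepsilon,\varepsilon'\in\F_2$. The support of each of $\alpha\otimes1$, $1\otimes\beta$, $1\otimes1$ is a union of an even number of rows or of columns, so the half-sum of the corresponding $e_\nu$ lies in $N$. Thus the class of $r$ is the special element $\alpha\otimes\beta$, a contradiction.

(2) Identify the anisotropic plane with $\F_4$ equipped with the norm. Embed $\F_4$ as a subring of the $2\times2$ matrices over $\F_2$, so that the determinant is the norm. The graph of this embedding and its subspaces have the required property.
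\end{proof}

\subsection{The discriminant form and the cubic surface}
In this subsection $k$ is algebraically closed. We regard $\Delta\otimes k$ as the space of functions $I\to k$ satisfying~\eqref{eq:Delta}. We write $p=(a,b,c,d)\in k^4$ as a pair $(\alpha,\beta)$ of additive maps $V\to k$, where $\alpha(i)=i_1a+i_2b$ and $\beta(j)=j_1c+j_2d$. We put
$$
[\alpha,\alpha']:=ab'+a'b,\qquad \angl{p,p'}:=[\alpha,\alpha']+[\beta,\beta'],\qquad p^{(2)}:=(\alpha^2,\beta^2).
$$
The form $\angl{\;,\;}$ is symplectic. The surface $S$ is defined by $\angl{p,p^{(2)}}=0$, and its tangent plane at $p$ is $T_p=(p^{(2)})^\perp$.

Thus $S$ is the Hermitian surface over $\F_4$. The group $\Aut(S)$ is the projective unitary group, of order $25920$ (see~\cite{DD}). The $27$ lines are the totally isotropic $\F_4$-lines, and they cover $S(\F_4)$. By Witt's theorem, $\Aut(S)$ is transitive on $S(\F_4)$ and on the lines, and the stabilizer of a line induces $\PGL_2(\F_4)$ on it.

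We write $\gamma$ and $\gamma^2$ for the functions on $I$ that take the values $\gamma$ and $\gamma^2$ at $\gamma\in\F_4^\times$ and vanish elsewhere. The formula
\begin{equation}\label{eq:wedge}
(\alpha,\beta)\wedge(\alpha',\beta')=\alpha\otimes\beta'+\alpha'\otimes\beta+[\alpha,\alpha']\gamma^2+[\beta,\beta']\gamma
\end{equation}
identifies $\bigwedge^2k^4$ with $\Delta\otimes k$. For a bi-additive $A$ on $V\times V$ we have $q(A+c_1\gamma^2+c_2\gamma)=\det A+c_1c_2$. Hence $q$ becomes the Pl\"ucker form, and the quadric $q=0$ becomes the Grassmannian of lines in $\P^3$.

We have $\iota(p\wedge p')=p\wedge p'+\angl{p,p'}(\gamma+\gamma^2)$. Moreover $\gamma+\gamma^2=p_1\wedge p_2+p_3\wedge p_4$ whenever $(p_1,p_2)$ and $(p_3,p_4)$ are orthogonal hyperbolic pairs. Therefore $\iota$ sends a line $L$ to $L^\perp$. By~\eqref{eq:wedge}, the Frobenius map of $\Delta\otimes k$, which squares the values of a function, acts on lines by
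\begin{equation}\label{eq:frob}
L\mapsto (L^{(2)})^\perp .
\end{equation}

For $p\in S$, the $2$-dimensional subspace $p\wedge T_p$ is the pencil of lines through $p$ in $T_p$. Let $\Pi_p\subset\Delta\otimes k$ be its orthogonal complement. A line belongs to $\Pi_p$ if and only if it meets all members of the pencil, that is, it passes through $p$ or lies in $T_p$. Suppose that $p\in S^\circ$. Then $(\alpha^2,0)$ and $(0,\beta^2)$ are in $T_p$, and each of the pairs $\alpha,\alpha^2$ and $\beta,\beta^2$ is linearly independent. Hence $\Pi_p$ has the basis
\begin{equation}\label{eq:basis}
\alpha\otimes\beta,\qquad \alpha^2\otimes\beta^2,\qquad \alpha\otimes\beta^2+\tau\gamma,\qquad \alpha^2\otimes\beta+\tau\gamma^2 .
\end{equation}

\begin{proposition}\label{prop:cubic}
{\rm(1)} If $\Pi_p$ contains a non-zero $A\in\Delta$ with $q(A)=0$, then $p$ lies on a line of $S$. If $A$ is special, then $p\notin S^\circ$.

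{\rm(2)} There are a subgroup $O'\subset O(\Delta)$ of index $2$ not containing $\iota$, and an isomorphism $O'\cong\Aut(S)$, such that $g\Pi_p=\Pi_{gp}$ for all $g\in O'$ and $p\in S$.

{\rm(3)} If $\Pi_{p'}=\Pi_p$, then $p'=p$. If $\Pi_{p'}=\iota\Pi_p$, then $p,p'\in S(\F_4)$.
\end{proposition}

\begin{proof}
(1) By~\eqref{eq:frob}, the line $L$ corresponding to $A$ satisfies $L^\perp=L^{(2)}$. Hence $L\subset S$, and $L\subset T_p$ is equivalent to $p\in L$. So $A\in\Pi_p$ implies $p\in L$. If $A=\alpha_0\otimes\beta_0$ is special, then $L$ is spanned by the $\F_2$-rational points $(\alpha_0,0)$ and $(0,\beta_0)$, and $\tau$ vanishes on $L$.

(2) The Grassmannian contains two families of planes, parametrized by the points and by the planes of $\P^3$. They are exchanged by $\iota$. Let $O'$ be the subgroup preserving each family. It embeds into $\PGL_4(k)$, the group of automorphisms of the Grassmannian preserving each family. Every $g\in O'$ commutes with~\eqref{eq:frob}. Applying this to the lines through a point $p\in\P^3$, we get $g((p^{(2)})^\perp)=((gp)^{(2)})^\perp$. Thus $g$ preserves $S$, and $g\Pi_p=\Pi_{gp}$ for $p\in S$. The inclusion $O'\subset\Aut(S)$ is an equality, since the orders agree.

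(3) The space $\Pi_p$ determines the flag $(p,(p^{(2)})^\perp)$, and $\iota$ sends this flag to $(p^{(2)},p^\perp)$. In the second case we therefore have $p'=p^{(2)}$ and $p'^{(2)}=p$.
\end{proof}

\section{The N\'eron-Severi lattice of a marked $K3$ surface}\label{sec:NS}

In this section and the next, $k$ is algebraically closed. Let $X$ be a $K3$ surface, and let $c_1:\NS(X)\otimes k\to H^1(X,\Omega^1_X)$ be the Chern class map.

\begin{definition}
A \emph{marking} of $X$ is an isometric embedding $\phi:N\to\NS(X)$. It identifies $\NS(X)$ with an overlattice $N_{M(\phi)}$. The \emph{period} $\Pi(\phi)$ is the kernel of
$$
\Delta\otimes k\to H^1(X,\Omega_X^1),\qquad A\mapsto\sum_{\nu\in I} A(\nu)\,c_1(\phi(e_\nu)).
$$
A marking is \emph{standard} if the thirty vectors $\phi(e_\nu)$ and $\phi(\ell_B)$ are classes of smooth rational curves. Two markings are \emph{equivalent} if they differ by a sign and a product of reflections in vectors of $\NS(X)$ of square $-2$.
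\end{definition}

On $\Delta=N^\vee/N$, the above map is $v\mapsto c_1(\phi(2v))$. Hence
\begin{equation}\label{eq:equiv}
M(\phi)\subset\Pi(\phi)\qquad\text{and}\qquad \Pi(\phi\circ g^{-1})=g\Pi(\phi)\quad\text{for } g\in O(N).
\end{equation}

\begin{lemma}\label{lem:period}
Let $\phi$ and $\phi'$ be markings of $X$. Then $\Pi(\phi')=g\Pi(\phi)$ for some $g\in O(\Delta)$. If the markings are equivalent, then $\Pi(\phi')=\Pi(\phi)$.
\end{lemma}

\begin{proof}
Let $A\in\Pi(\phi)$, and put $\xi:=\sum A(\nu)\phi(e_\nu)\in\NS(X)\otimes k$. The cup product of Chern classes is the intersection number modulo $2$. Since $c_1(\xi)=0$, we have $\xi r=0$ in $k$ for all $r\in\NS(X)$. So all reflections fix $\xi$, which proves the second assertion.

The same equality shows that $M\otimes k\subset\Pi(\phi)\subset M^\perp\otimes k$, where $M:=M(\phi)$. We have $M^\perp/M\cong\NS(X)^\vee/\NS(X)$, and $\Pi(\phi)$ is the inverse image in $M^\perp\otimes k$ of the kernel of
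$$
(\NS(X)^\vee/\NS(X))\otimes k\to H^1(X,\Omega^1_X),\qquad v\mapsto c_1(2v).
$$
This kernel is independent of the marking. Put $M':=M(\phi')$. Choosing complements, we lift the isometry $M^\perp/M\cong M'^\perp/M'$ to an isometry $M^\perp\cong M'^\perp$. By Witt's theorem it extends to an element $g\in O(\Delta)$, and $g\Pi(\phi)=\Pi(\phi')$.
\end{proof}

\begin{proposition}\label{prop:standard}
{\rm(1)} If $M(\phi)$ has no special elements, then $\phi$ is equivalent to a standard marking.

{\rm(2)} If $X$ is supersingular with $\sigma(X)\le3$, then $X$ has a marking $\phi$ such that $M(\phi)$ has no special elements.
\end{proposition}

\begin{proof}
(1) We omit $\phi$ from the notation. Passing to an equivalent marking does not change $M(\phi)$, so we may assume that $h$ is nef. By Riemann--Roch and reflections in the $e_\nu$, we may also assume that all $e_\nu$ are effective. An irreducible curve orthogonal to $h$ has square $-2$, so its class is one of the $e_\nu$ by Lemma~\ref{lem:roots}. As these classes are linearly independent, each $e_\nu$ is the class of a smooth rational curve.

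Since $\ell_B^2=-2$ and $\ell_Bh=1$, the class $\ell_B$ is effective. We can write $\ell_B=[F]+\sum n_\nu e_\nu$, where $F$ is an irreducible curve of degree $1$ and $n_\nu\ge0$. Then
$$
-2\le F^2=-2-2\sum_{\nu\in B}n_\nu-2\sum_{\nu\in I} n_\nu^2 .
$$
Hence all $n_\nu$ vanish, and $F$ is a smooth rational curve.

(2) By Rudakov and Shafarevich~\cite[Sections 1, 5, 8]{RS}, the lattice $\NS(X)$ is even, hyperbolic and $2$-elementary with integer-valued discriminant form, and a lattice of rank $22$ with these properties is determined by its discriminant. Each $N_M$ has these properties, and its discriminant is $-2^{6-2\dim M}$. Now apply Lemma~\ref{lem:roots}(2).
\end{proof}

\section{Logarithmic forms on double planes in characteristic $2$}\label{sec:log}

Let $D(x,y,z)$ be a sextic form all of whose critical points are non-degenerate; in affine coordinates, this means that $D_{xy}\ne0$ wherever $D_x=D_y=0$. The double plane $Y:w^2=D$ has an ordinary node over each critical point and is smooth elsewhere. Its minimal resolution $X$ is a $K3$ surface. Let $E=\sum E_\nu$ be the exceptional divisor, and $H$ the pull-back of a line. In the chart $z=1$, we put
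$$
\eta:=\frac{dx}{D_y}=\frac{dy}{D_x}.
$$
The same definition in the charts $x=1$ and $y=1$ gives the forms $x^3\eta$ and $y^3\eta$.

\begin{proposition}\label{prop:log}
Along the curve over a node in the chart $z=1$, the form $\eta$ has a logarithmic pole with residue $1/D_{xy}$. A vector $(A_\nu)$ satisfies $\sum A_\nu c_1(E_\nu)=0$ if and only if it is the vector of residues of $(\Lambda(x,y)+\kappa w)\eta$ for some polynomial $\Lambda$ of degree $\le3$ and some $\kappa\in k$.
\end{proposition}

\begin{proof}
Where $D_y\ne0$, the functions $x,w$ are \'etale coordinates on $Y$, so $\eta$ is regular and non-zero. The same holds where $D_x\ne0$. Next suppose that the origin is a critical point. Modulo $(x,y)^2$ we have $D_y\equiv D_{xy}(0)x$ and $D_x\equiv D_{xy}(0)y$. The exceptional curve is covered by two open sets, on which it is defined by $x$ and by $y$, respectively. On these sets $\eta$ is a unit times $dx/x$ or $dy/y$, and the unit restricts to $1/D_{xy}(0)$ on the curve.

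It follows that $\eta$, $x^3\eta$ and $y^3\eta$ are local generators of a subbundle $\OOO_X(3H)$ of $\Omega^1_X(\log E)$. The quotient bundle is $\OOO_X(E-3H)$, which has no non-zero sections because $(E-3H)H<0$. Hence the global logarithmic forms are the $(\Lambda+\kappa w)\eta$. The assertion now follows from the residue sequence
$$
0\to\Omega^1_X\to\Omega_X^1(\log E)\to\bigoplus\OOO_{E_\nu}\to0,
$$
whose connecting map sends $1\in H^0(\OOO_{E_\nu})$ to $c_1(E_\nu)$.
\end{proof}

\section{The surfaces $X_p$ as Zariski surfaces}\label{sec:zariski}

Let $k$ be any field containing $\F_4$, and let $p=(\alpha,\beta)\in S(k)$. The functions
$$
x=u^2,\qquad y=v^2,\qquad w=u(v^4+\mu v^2)+v(u^4+\lambda u^2)+\tau uv
$$
are killed by $\delta_p$ and generate the function field of $Z_p$. Hence, as in~\cite{Sch,KS}, the surface $Z_p$ is birational to the double plane
$$
Y_p\;:\;w^2=D:=xyz\,(x^3+y^3+\lambda^2xz^2+\mu^2yz^2+\tau^2z^3).
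$$
On the line $z=0$, the critical points of $D$ are the five points $[1:\gamma:0]$ with $\gamma\in\Qp$, where $\gamma=\infty$ stands for $[0:1:0]$. The mixed second derivative at these points, in the chart $x=1$ or $y=1$, is $1$. In the chart $z=1$ we have
$$
D_x=f_{c,d}(v)^2,\qquad D_y=f_{a,b}(u)^2,\qquad D_{xy}=\tau^2 .
$$
So the remaining singular points of $Y_p$ are
\begin{equation}\label{eq:nodes}
(x,y,w)=(\alpha(i)^2,\;\beta(j)^2,\;\tau\alpha(i)\beta(j))\qquad(i,j\in V).
\end{equation}

\begin{lemma}\label{lem:K3}
The surface $X_p$ is a smooth $K3$ surface over $k$, and it is the minimal resolution of $Y_p$.
\end{lemma}

\begin{proof}
If $\tau\ne0$, then $Y_p$ has $21$ nodes, all $k$-rational, and blowing them up gives a smooth surface. Suppose that $\tau=0$. By symmetry we may assume that $\lambda\ne0$. The affine part of $Y_p$ is normal, and hence it is the quotient of $\Spec k[u,v]$ by $\delta_p$. The translations by $(\alpha(i),\beta(j))$ preserve $\delta_p$, so it is enough to examine the origin. Put $x'=x(\lambda+x)^2$ and $y'=y(\mu+y)^2$. After multiplying $w$ by a unit, the equation becomes
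$$
w^2=x'y'(x'+y')\quad\text{if }\mu\ne0,\qquad w^2=x'y(x'+y^3)\quad\text{if }\mu=0 .
$$
\'Etale locally, this is the base change of a rational double point of type $D_4$ or $D_8$ defined over the perfect field $\F_2$. So its minimal resolution is smooth over $k$.

Thus in all cases the minimal resolution of $Y_p$ is a $K3$ surface. The functions $x$ and $y$ define a morphism from it to $\P^1\times\P^1$, since the base points of the two pencils are nodes. The surface $Z_p$ is normal (\cite[Proposition 4.3]{Sch}, \cite[Section 3]{KS}) and finite over $\P^1\times\P^1$. Hence this morphism factors through $Z_p$, and the $K3$ surface is also the minimal resolution of $Z_p$.
\end{proof}

Suppose now that $p\in S^\circ(k)$. The nodes are indexed by $I$ as above. Let $E_\nu$ be the exceptional curves. The nine lines $z=0$, $x=\alpha(i)^2z$ and $y=\beta(j)^2z$ contain exactly the nodes of the blocks $\Qp$, $(i*)$ and $(*j)$, respectively, and $D$ restricts to a square on each of them. Hence the line corresponding to $B$ pulls back to $2F_B+\sum_{\nu\in B}E_\nu$, where $F_B$ is a smooth rational curve, a half-line in the sense of~\cite{SZ}. We obtain a standard marking
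$$
\phi_p:\quad h\mapsto[H],\quad e_\nu\mapsto[E_\nu],\quad \ell_B\mapsto[F_B].
$$
These curves are defined over $k$. So $X_p$ has Picard number $22$, and $\sigma(X_p)\le3$. Here and below, markings and periods of a surface over $k$ are those of its base change to $\bar k$.

\begin{proposition}\label{prop:period}
For $p\in S^\circ$, we have $\Pi(\phi_p)=\Pi_p$.
\end{proposition}

\begin{proof}
Let $\Lambda_3$ be the cubic part of $\Lambda$. By Proposition~\ref{prop:log} and~\eqref{eq:nodes}, the vector of residues of $\tau^2(\Lambda+\kappa w)\eta$ is
$$
(i,j)\mapsto\Lambda(\alpha(i)^2,\beta(j)^2)+\kappa\tau\alpha(i)\beta(j),\qquad
\gamma\mapsto\tau^2\Lambda_3(1,\gamma),\qquad\infty\mapsto\tau^2\Lambda_3(0,1).
$$
If it satisfies~\eqref{eq:Delta}, then each of $\Lambda(x,0)$ and $\Lambda(0,y)$ has four roots, and hence vanishes. So $\Lambda$ is a linear combination of $xy$, $x^2y$ and $xy^2$. The functions $w$, $xy$, $x^2y$ and $xy^2$ give the following elements of $\Delta\otimes \bar k$:
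$$
\tau\alpha\otimes\beta,\qquad\alpha^2\otimes\beta^2,\qquad\alpha^4\otimes\beta^2+\tau^2\gamma,\qquad\alpha^2\otimes\beta^4+\tau^2\gamma^2 .
$$
Since $\alpha^4=\lambda\alpha^2+\tau\alpha$ and $\beta^4=\mu\beta^2+\tau\beta$, they span the same space as~\eqref{eq:basis}.
\end{proof}

We need one more equation, valid for $p\in S^\circ(R)$ over any local $\F_2$-algebra $R$. Define monic quartic polynomials $P$ and $Q$ by $P(u^2)=f_{a,b}(u)^2$ and $Q(v^2)=f_{c,d}(v)^2$. The direct image of the structure sheaf under $x:C_R\to\P^1_R$ is $\OOO\oplus\OOO(-2)f_{a,b}(u)$, and $\mu_2$ acts on the two summands with weights $0$ and $1$. Therefore $Z_p$ is the surface
\begin{equation}\label{eq:Zp}
W^2=P(x)Q(y),\qquad W=f_{a,b}(u)f_{c,d}(v),
\end{equation}
in the total space of $\OOO(2,2)$ over $\P^1_R\times_R\P^1_R$.

\section{Proof of main theorem}\label{sec:proof}

\subsection{Reconstruction of the quotient}

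\begin{proposition}\label{prop:recon}
Let $R$ be a noetherian local ring with residue field $k$, and $\XXX$ a smooth proper $R$-scheme whose closed fiber $X$ is a $K3$ surface. Let $\phi$ be a standard marking of $X$ such that $\phi(N)$ lies in the image of $\Pic(\XXX)$. Then $R\supset\F_4$, and there are a point $p\in S^\circ(R)$ and an $R$-morphism $\XXX\to Z_p$ that is the minimal resolution on every fiber. If $R=k$, then the resulting isomorphism $X\cong X_p$ carries $\phi$ or $\phi\circ\iota$ to $\phi_p$.
\end{proposition}

The proof occupies this subsection. Sections of a line bundle on $\XXX$ lift from $X$ whenever its $H^1$ on $X$ vanishes. In particular $\Pic(\XXX)\to\NS(X)$ is injective, and all fibers are $K3$ surfaces. Moreover the thirty curves extend to relative Cartier divisors $E_\nu$ and $F_B$, smooth over $R$. The divisors $E_\nu$ and $F_B$ meet in a section if $\nu\in B$, and there are no other intersections. Each of them is isomorphic to $\P^1_R$. We put
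$$
F:=F_{\Qp},\qquad \Theta:=2F+E_1+E_\omega+E_{\bar\omega},
$$
and, for $i,j\in V$,
$$
\begin{array}{ll}
\Phi_i:=2F_{(i*)}+\sum_{j\in V}E_{(i,j)},\qquad&\Phi_\infty:=\Theta+E_0,\\[3pt]
\Psi_j:=2F_{(*j)}+\sum_{i\in V}E_{(i,j)},\qquad&\Psi_\infty:=\Theta+E_\infty .
\end{array}
$$
The five divisors $\Phi$ are disjoint and have class $h-e_\infty$. On $X$ they are fibers of type $I_0^*$ of a genus one pencil, so that $h^0=2$ and $h^1=0$. Hence there are a meromorphic function $x$ and elements $x_i\in R$ with $x_{(0,0)}=0$, such that $x-x_i$ has divisor $\Phi_i-\Phi_\infty$. The differences of the $x_i$ are units. In the same way we obtain $y$ and $y_j$ from the divisors $\Psi$.

Near $\Theta$, the function $m:=y/x$ has divisor $E_0-E_\infty$. It induces an isomorphism $F\cong\P^1_R$, and it restricts to a constant $m_\gamma\in R^\times$ on $E_\gamma$ for $\gamma\in\F_4^\times$. The differences of the $m_\gamma$ are units. We scale $x$ and $y$ so that $x_{(1,0)}=1$ and $m_1=1$, and write
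\begin{align*}
P(x)&:=\textstyle\prod_i(x-x_i)=x^4+P_3x^3+P_2x^2+P_1x,\\
Q(y)&:=\textstyle\prod_j(y-y_j)=y^4+Q_3y^3+Q_2y^2+Q_1y .
\end{align*}
Here $P_1$ and $Q_1$ are units.

The divisor $\Sigma:=\sum_{B\ne\Qp}F_B+\sum_{i,j}E_{(i,j)}$ satisfies $2\Sigma=\sum_{i\in V}\Phi_i+\sum_{j\in V}\Psi_j$. Since $\Pic(\XXX)$ is torsion-free, there is a meromorphic function $W$ with divisor $\Sigma-2\Phi_\infty-2\Psi_\infty$, and $W^2/(PQ)$ is a unit of $R$. The function $U:=W/(x^2y^2)$ is invertible near $\Theta$. The closed fiber of $\Theta$ is the fundamental cycle of a $D_4$-configuration, whose structure sheaf has $h^0=1$ and $h^1=0$. So $H^0(\OOO_\Theta)=R$, and we can scale $W$ so that $U|_\Theta=1$. Then
$$
W^2=P(x)Q(y).
$$
Put $t:=1/y$ and $n:=(U-1)/t$. Near $\Theta$, the function $t$ has divisor $\Theta+E_\infty$, and $n$ is a section of $\OOO(E_\infty)$. Our equation reads
\begin{equation}\label{eq:local}
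(1+tn)^2=(1+P_3mt+P_2m^2t^2+P_1m^3t^3)(1+Q_3t+Q_2t^2+Q_1t^3).
\end{equation}

\begin{claim}\label{claim:two}
We have $2=P_3=Q_3=0$ in $R$, and hence
\begin{equation}\label{eq:n2}
n^2\equiv P_2m^2+Q_2+(P_1m^3+Q_1)\,t\mod t^2R[m,t].
\end{equation}
\end{claim}

\begin{proof}
Let $\zeta$ be the generic point of the closed fiber of $F$. By~\eqref{eq:local}, we have
\begin{equation}\label{eq:linear}
2n=P_3m+Q_3\qquad\text{in }\OOO_{\Theta,\zeta}=\OOO_{\XXX,\zeta}/(t).
\end{equation}
We first work in the discrete valuation ring $\OOO_{X,\zeta}$, in which every non-zero element of $k[m]$ is a unit. By~\eqref{eq:linear}, $P_3$ and $Q_3$ vanish in $k$. So~\eqref{eq:n2} holds on $X$. Suppose that $n\equiv c_1m+c_0\bmod t$ for some $c_0,c_1\in k$. Squaring, we get
$$
(P_2+c_1^2)m^2+(Q_2+c_0^2)+(P_1m^3+Q_1)\,t\equiv0\mod t^2 .
$$
This forces first the quadratic polynomial and then the cubic polynomial to vanish, which is absurd. Hence $1,m,n$ are linearly independent in $\OOO_{\Theta,\zeta}\otimes_Rk$. Since $\OOO_{\Theta,\zeta}$ is flat over the local ring $R$, they are linearly independent over $R$. The claim follows from~\eqref{eq:linear}.
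\end{proof}

\begin{claim}\label{claim:F4}
There are $\lambda,\mu\in R$ with $P_2=\lambda^2$ and $Q_2=\mu^2$. Moreover $P_1=Q_1$, and $\{0,1,m_\omega,m_{\bar\omega}\}$ is a subfield of $R$.
\end{claim}

\begin{proof}
The restriction of $n$ to $F$ has at most a simple pole at $m=\infty$, so it is equal to $\lambda m+\mu$ for some $\lambda,\mu\in R$. Restricting~\eqref{eq:n2} to $F$ gives the first assertion.

Put $n':=n+\lambda m+\mu$, and let $\gamma\in\F_4^\times$. The function $n'$ vanishes on $F$. It is regular near $E_\gamma$, and hence constant on $E_\gamma$. This constant is zero, because $E_\gamma\cap F$ is a section. Near $E_\gamma$, it follows that $n'^2$ is a section of $\OOO(-2F-2E_\gamma)$, whereas $t$ has divisor $2F+E_\gamma$. So $n'^2/t$ vanishes on $E_\gamma$, and~\eqref{eq:n2} yields
$$
P_1m_\gamma^3+Q_1=0 .
$$
Taking $\gamma=1$, we get $P_1=Q_1$. Thus $m_\gamma^3=1$ for all $\gamma$. Since their differences are units, $m_\omega$ and $m_{\bar\omega}$ are the two roots of $T^2+T+1$.
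\end{proof}

Replacing $\phi$ with $\phi\circ\iota$ if necessary, we may assume that $m_\gamma=\gamma$.

\begin{claim}\label{claim:point}
There is a point $p=(\alpha,\beta)\in S^\circ(R)$ such that $x_i=\alpha(i)^2$ and $y_j=\beta(j)^2$ for all $i,j\in V$.
\end{claim}

\begin{proof}
The $x_i$ are the only roots of $P$ in the local ring $R$, and $P$ is additive by Claim~\ref{claim:two}. So they form a Klein four-group, and the bijection $i\mapsto x_i$, which preserves zero, is additive. The same holds for $j\mapsto y_j$. Write $x'=x_{(0,1)}$, $y'=y_{(1,0)}$ and $y''=y_{(0,1)}$. Then $\lambda^2=1+x'+x'^2$ and $\mu^2=y'^2+y'y''+y''^2$. Hence the elements
$$
b:=\lambda+1+x',\qquad\theta:=(\mu+y'+y'')/y'
$$
satisfy $b^2=x'$ and $\theta^2=y''/y'$. In particular $b$, $1+b$, $\theta$ and $1+\theta$ are units. We put
$$
a:=1,\qquad c:=\frac{b(1+b)}{y'\theta(1+\theta)},\qquad d:=c\theta .
$$
The equality $P_1=Q_1$ says that $b^2(1+b)^2=y'^3\theta^2(1+\theta)^2$. Therefore $c^2=y'$ and $d^2=y''$. Finally, $cd(c+d)=cy'\theta(1+\theta)=ab(a+b)$.
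\end{proof}

By~\eqref{eq:Zp}, the functions $x,y,W$ define a morphism $\XXX\to Z_p$. On every fiber, the map $(x,y)$ has degree $(h-e_\infty)(h-e_0)=2$. So the morphism is birational on every fiber. As these fibers are $K3$ surfaces, it is the minimal resolution.

Suppose that $R=k$. The thirty curves, with their labels, are determined by $x$ and $y$. Indeed, $F_{(i*)}$ and $F_{(*j)}$ are the double components of the zero divisors of $x-x_i$ and $y-y_j$, and $E_{(i,j)}$ is the common component of these divisors. The curve $F$ is the double component of the polar divisors of $x$ and $y$, and $E_\gamma$ is the simple polar component on which $y/x=\gamma$. The same description holds on $X_p$. Hence the markings agree, and Proposition~\ref{prop:recon} is proved.

\medskip
Theorem~\ref{thm:family} follows at once from Propositions~\ref{prop:standard} and~\ref{prop:recon}.

\subsection{Isomorphisms between the quotients}

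\begin{claim}\label{claim:exist}
Let $X$ be a $K3$ surface over $k$ with Picard number $22$, and $\phi$ a marking such that $M(\phi)$ has no special elements. Then $k\supset\F_4$, and $X\cong X_p$ for some $p\in S^\circ(k)$ such that $\Pi_p$ is $\Pi(\phi)$ or $\iota\Pi(\phi)$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:period} and Proposition~\ref{prop:standard}, we may assume that $\phi$ is standard. The Picard scheme of $X$ is \'etale, so every class in $\NS(X)$ comes from a line bundle over the separable closure of $k$. The Galois group acts trivially on $\NS(X)$, because it fixes a sublattice of finite index. A smooth rational curve on $X_{\bar k}$ is the only member of its linear system, and therefore descends to $k$. Since the thirty classes generate $N$, we get $\phi(N)\subset\Pic(X)$. Now apply Propositions~\ref{prop:recon} and~\ref{prop:period}.
\end{proof}

Together with Proposition~\ref{prop:standard}(2), this proves Theorem~\ref{thm:main}(1) and the surjectivity in~(2). From now on we assume that $k\supset\F_4$.

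\begin{claim}\label{claim:open}
Let $g\in\Aut(S)$. If $p$ and $gp$ are in $S^\circ(k)$, then $X_p\cong X_{gp}$ over $k$.
\end{claim}

\begin{proof}
By~\eqref{eq:nikulin}, we can lift $g\in O'$ to $\tilde g\in O(N)$. The marking $\phi:=\phi_p\circ\tilde g^{-1}$ of $X_p$ has period $\Pi_{gp}$. By~\eqref{eq:equiv} and Proposition~\ref{prop:cubic}(1), the space $M(\phi)$ has no special elements. Claim~\ref{claim:exist} gives $p'\in S^\circ(k)$ such that $X_p\cong X_{p'}$ and $\Pi_{p'}$ is $\Pi_{gp}$ or $\iota\Pi_{gp}$. By Proposition~\ref{prop:cubic}(3), either $p'=gp$, or both points are in $S^\circ(\F_4)$. In the latter case $X_{p'}=X_{gp}$, since $f_{a,b}(u)=u^4+u$ for every $\F_2$-basis $a,b$ of $\F_4$.
\end{proof}

\begin{claim}\label{claim:all}
Every $\Aut(S)$-orbit in $S(k)$ meets $S^\circ$, and the $k$-isomorphism class of $X_p$ is constant on each orbit.
\end{claim}

\begin{proof}
A point with $\tau=0$ lies on a line of $S$ spanned by $\F_2$-rational points $(\alpha_0,0)$ and $(0,\beta_0)$. We can move it to the line $\{(a,b,a,b)\}$. Only three points of this line are outside $S^\circ$, and $\PGL_2(\F_4)$ moves each of them to $(1,\omega,1,\omega)\in S^\circ$. This proves the first assertion.

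It remains to show that $X_p\cong X_{gp}$ when $gp\in S^\circ$ and $p$ is arbitrary. We use the specialization argument of Matsusaka and Mumford~\cite{MM}. Put $R:=k[[T]]$. Since $S$ is smooth, $p$ lifts to a point $\tilde p\in S(R)$ with $\tau(\tilde p)\ne0$ in $R$. Blowing up the $21$ sections of nodes of $Y_{g\tilde p}$, we obtain a smooth projective $R$-scheme $\XXX'$ with closed fiber $X_{gp}$. By Claim~\ref{claim:open} over $k((T))$, the schemes $Y_{\tilde p}$ and $\XXX'$ are birational over $R$.

The closed fiber $Y_p$ is integral, so the local ring of $Y_{\tilde p}$ at its generic point is a discrete valuation ring. Hence the normalized graph of the birational map contains a prime divisor birational to $Y_p$. By Abhyankar's theorem~\cite[Theorem VI.1.2]{Kollar}, an exceptional divisor of a proper birational morphism from a normal scheme to an excellent regular scheme is ruled. Our divisor is not ruled by Lemma~\ref{lem:K3}. So it maps birationally onto the closed fiber of $\XXX'$. The $K3$ surfaces $X_p$ and $X_{gp}$ are thus birational over $k$, and hence isomorphic.
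\end{proof}

In particular, every $X_p$ has Picard number $22$ and Artin invariant $\le3$, and the map in Theorem~\ref{thm:main}(2) is well defined. To prove that it is injective, suppose that $X_p\cong X_{p'}$. By Claim~\ref{claim:all}, we may assume that $p,p'\in S^\circ$. Lemma~\ref{lem:period} and Proposition~\ref{prop:period} show that $\Pi_{p'}$ is $\Pi_{gp}$ or $\iota\Pi_{gp}$ for some $g\in\Aut(S)$. Hence either $p'=gp$, or both points belong to the single orbit $S(\F_4)$.

To prove (3), we may again assume that $p\in S^\circ$. If $\sigma(X_p)\le2$, then $M(\phi_p)\ne0$, so $p$ lies on a line by~\eqref{eq:equiv} and Proposition~\ref{prop:cubic}(1). Conversely, a point on a line is equivalent to a point $(a,0,c,0)$. By Theorem~\ref{thm:known}(1), its Artin invariant is $1$ if it is $\F_4$-rational, and $2$ otherwise. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Artin invariant $2$}

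\begin{proof}[Proof of Corollary~\ref{cor:line}]
The first assertion follows from Theorem~\ref{thm:main} and the transitivity of $\Aut(S)$ on the lines. Two lines of $S$ can meet only at an $\F_4$-rational point. Hence an automorphism that sends a point of the line $b=d=0$ not in $S(\F_4)$ to a point of the same line stabilizes that line. The $\F_4$-rational points of the line form one orbit of $\PGL_2(\F_4)$. So the $\Aut(S)$-orbits cut out the $\PGL_2(\F_4)$-orbits on the line, and these are respected by $[a:c]\mapsto[a^2:c^2]$. Finally, the binary forms $r^{16}s+rs^{16}$ and $r^4s+rs^4$ are multiplied by the determinant under $\mathrm{GL}_2(\F_4)$. Thus $J$ is invariant. As it has degree $60$, it is the quotient map.
\end{proof}

Let $k$ be algebraically closed. Shimada~\cite[Section 1]{Shimada2} proved that the moduli space of $21$-nodal double sextics with Artin invariant $2$ is the union of three curves $\mathfrak M_A$, $\mathfrak M_B$ and $\mathfrak M_C$. For $T=A,B,C$, he gave a family of sextics $GT[t]$, $t\in k\setminus\F_4$, which covers $\mathfrak M_T$ by the function
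$$
J_A=\frac{(t^2+t+1)^3}{t^2(t+1)^2},\qquad
J_B=\frac{(t+\omega)^{12}}{t^3(t+1)^3(t+\bar\omega)^3},\qquad
J_C=(t^4+t)^3 .
$$
An \emph{isomorphism correspondence} is a curve in $\mathfrak M_T\times\mathfrak M_{T'}$ along which the two $K3$ surfaces are isomorphic.

\begin{corollary}\label{cor:shimada}
For $T=A,B,C$, the $K3$ surface defined by $w^2=GT[t]$ is isomorphic to Schr\"oer's surface $X_{1,t}$. Every irreducible isomorphism correspondence is a diagonal, one of those tabulated in {\rm\cite[Section 1]{Shimada2}}, or the transpose of one of them.
\end{corollary}

\begin{proof}
We have
$$
GA[t]=xyz(x+y+z)(x^2+y^2+(t^2+t)z^2+xy+yz+zx).
$$
This differs by $(xyz)^2$ from the sextic of $Y_p$ for $p=(1,\sqrt t,1,\sqrt t)$. This point is in the orbit of $(1,0,\sqrt t,0)$, which settles the case $T=A$.

By~\cite{Shimada2}, the following equations define isomorphism correspondences:
$$
J_AJ_B^2+(J_A^2+J_A+1)J_B+J_A^4=0\qquad\text{and}\qquad J_BJ_C=1 .
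$$
Let $\bar J_B$ be obtained from $J_B$ by exchanging $\omega$ and $\bar\omega$. The polynomials $(t+\omega)^3$ and $(t+\bar\omega)^3$ have sum $t^2+t$ and product $(t^2+t)^2J_A$. From this we get $J_B\bar J_B=J_A^3$ and $J_B+\bar J_B=(J_A^2+J_A+1)/J_A$. So $(J_A(t),J_B(t))$ satisfies the first equation, which settles the case $T=B$. The case $T=C$ follows from $J_B(t)\,J_C(1/(t+\omega))=1$ and Corollary~\ref{cor:line}.

The functions $J_A$, $J_B$, $J_C$ are the quotient maps by subgroups of $\PGL_2(\F_4)$ of order $6$, $12$, $12$. So $J$ is a rational function of degree $10$, $5$, $5$ in them, and all isomorphism correspondences lie in the fiber product of $\mathfrak M_T$ and $\mathfrak M_{T'}$ over the $J$-line. The degrees in $J_{T'}$ of the tabulated correspondences, including the diagonal, are
$$
\begin{array}{ll}
1+3+6&\text{for }(T,T')=(A,A),\\
2+3&\text{for }(T,T')=(A,B),\ (A,C),\\
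1+4&\text{for }(T,T')=(B,B),\ (B,C),\ (C,C).
\end{array}
$$
In each case the sum is the degree of the fiber product over $\mathfrak M_T$. Hence there are no other components.
\end{proof}

\section{Quotients by arbitrary finite group schemes}\label{sec:sharp}

In this section $k$ is algebraically closed. By Theorem~\ref{thm:known}(3), only the ``only if'' part of Theorem~\ref{thm:sharp} has to be proved.

By Bombieri and Mumford~\cite[Proposition 6]{BM}, the automorphism group scheme $\mathcal A$ of $C$ consists of the substitutions
\begin{equation}\label{eq:aut}
u\mapsto a_0+a_1u+a_2u^2+a_4u^4,\qquad a_1\text{ invertible},\quad a_2^4=a_4^2=0 .
\end{equation}
The identity component of the automorphism group scheme of $C\times C$ is $\mathcal A\times\mathcal A$, as for any product of complete varieties~\cite[Section 7.2]{Brion}. Every $k$-automorphism of $C\times C$ lifts to the normalization $\P^1\times\P^1$ and preserves the smooth locus. So it preserves or exchanges the rings $k[u]$ and $k[v]$.

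\subsection{Infinitesimal group schemes}

\begin{proposition}\label{prop:inf}
Let $H\subset\mathcal A\times\mathcal A$ be an infinitesimal subgroup scheme, and suppose that the field $K_0:=k(u,v)^H$ is not rational. Then there are $x,y\in K_0$ with the following properties.
\begin{itemize}
\item[(i)] We have $K_0\cap k[u]=k[x]$ and $K_0\cap k[v]=k[y]$.
\item[(ii)] The normalization $Y$ of the projective plane $\P^2\supset\Spec k[x,y]$ in $K_0$ is purely inseparable over $\P^2$, and its minimal resolution is a supersingular $K3$ surface with Artin invariant $\le3$.
\end{itemize}
\end{proposition}

\begin{proof}
The group scheme $\mathcal A$ acts on $k[u^2]$, again by substitutions of the form~\eqref{eq:aut}, and its Lie algebra acts trivially there. Suppose that $\Lie H$ contains a non-zero vector field $P(u)\partial_u$. Then $K_0\subset k(u^2,v)$. We replace $u$ with $u^2$, and $H$ with its image in $\mathcal A\times\mathcal A$, which has smaller order. The same applies to $Q(v)\partial_v$. If $\Lie H$ contains two vector fields linearly independent over $k(u,v)$, then $K_0\subset k(u^2,v^2)$, and we replace both variables. These steps change neither $K_0$ nor the rings in~(i).

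After finitely many steps, all non-zero elements $P(u)\partial_u+Q(v)\partial_v$ of $\Lie H$ have $PQ\ne0$ and are proportional over $k(u,v)$. Their ratios lie in $k(u)\cap k(v)=k$. Since $K_0$ is not rational, $H$ is non-trivial. Thus $\Lie H$ is spanned by one vector field $\delta=P\partial_u+Q\partial_v$, and both projections $H\to\mathcal A$ are closed immersions. Since $\delta^{[2]}\in k\delta$, the polynomials $P$ and $Q$ have the same linear coefficient $\tau$, and $\delta^{[2]}=\tau\delta$. As a scheme, $H$ is $\Spec k[T]/(T^n)$, where $n$ is a power of $2$. Its subgroup schemes are therefore its Frobenius kernels.

We will use the fact that $w^2=c_2\xi^2+c_1\xi+c_0$ with $c_1\ne0$ is a smooth conic. Over a rational function field in one variable over $k$, such a conic is rational by Tsen's theorem.

\medskip
{\it The case where $n=2$.}
Put $x=u^2$ and $y=v^2$, and write $P=P_0(x)+\tau u$ and $Q=Q_0(y)+\tau v$. Then $K_0=k(x,y,w)$, where $w=uQ_0+vP_0+\tau uv$, and
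$$
w^2=xQ^2+yP_0(x)^2,\qquad 0\ne Q^2\in k[y].
$$
If $\deg P<4$, this is a smooth conic over $k(y)$. Hence $\deg P=4$, and likewise $\deg Q=4$. After affine changes of $u$ and $v$, the polynomials $P$ and $Q$ are monic without constant terms. Then $P=f_{a,b}$ and $Q=f_{c,d}$ with $ab(a+b)=cd(c+d)$. If $a=b=c=d=0$, then $w^2=xy(x^3+y^3)$, and $K_0=k(y/x,w/x^2)$ is rational. Otherwise $Y=Y_p$ for a point $p\in S$, and (i) and (ii) hold.

\medskip
{\it The case where $n\ge4$ and $\tau=0$.}
We show that this case does not occur. A non-trivial quotient of $H$ embeds into a Frobenius twist of $H$. So its Lie algebra is one-dimensional with zero $2$-map. In particular, the character $a_1$ is trivial on $H$.

Consider the image $\bar H$ of $H$ in the group scheme $\mathcal U$ of order $8$ formed by the substitutions $u\mapsto u+a_2u^2+a_4u^4$. The group law of $\mathcal U$ is
$$
(a_2,a_4)(a_2',a_4')=(a_2+a_2',\;a_4+a_4'+a_2a_2'^2).
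$$
If $a_2:\bar H\to\alpha_4$ were surjective, then $\bar H$ would be non-commutative, and hence equal to $\mathcal U$. This is impossible, because $\dim\Lie\mathcal U=2$. So $a_2^2=0$ on $\bar H$. Then $\bar H$ is killed by Frobenius, and has order $\le2$. The same holds for the second factor. Consequently the subgroup scheme $H'\subset H$ of order $r:=n/2\ge2$ acts by translations.

Thus $H'\subset\G_a^2$ is the graph of a homomorphism $\varphi:\alpha_r\to\G_a$, which is an additive polynomial of degree $\le r/2$. Its ring of invariants is $k[s,t]$, where $s=v+\varphi(u)$ and $t=u^r$. Let $a_i$ and $b_i$ be the coefficients of a point of $H$ on the two factors. This point sends $t$ to $t+a_0^r$, and $s$ to
$$
s+b_0+\varphi(a_0)+b_2s^2+b_4s^4+\bigl\{b_2\varphi(u)^2+b_4\varphi(u)^4+\varphi'(0)(a_2u^2+a_4u^4)\bigr\}.
$$
The expression in braces is additive of degree $\le2r$ in $u$. It is a polynomial in $t$, because $H'$ is normal. Hence $H/H'\cong\alpha_2$ acts on $k[s,t]$ through a vector field
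$$
\varepsilon\,\partial_t+(c_0+c_1s^2+c_2s^4+c_3t+c_4t^2)\,\partial_s\qquad(\varepsilon,c_i\in k).
$$
If $\varepsilon=0$, then $k(s^2,t)\subset K_0\subset k(s,t)$, and $K_0$ is rational. Otherwise we may assume that $\varepsilon=1$. Since the square of the vector field is zero, we have $c_3=0$. Put
$$
\xi=s^2,\qquad \xi'=t^2,\qquad z=c_0+c_1\xi+c_2\xi^2+c_4\xi',\qquad w=s+tz .
$$
Then $K_0=k(\xi,\xi',w)$ and $w^2=\xi+\xi'z^2$. If $c_4=0$, then this equation can be solved rationally for $\xi'$ or for $\xi$. If $c_4\ne0$, then eliminating $\xi'$ gives a smooth conic in $\xi$ and $w$ over $k(z)$. In both cases $K_0$ is rational.

\medskip
{\it The case where $n\ge4$ and $\tau\ne0$.}
The character $a_1$ is injective on $\Lie H$, and so it identifies $H$ with $\mu_n$. The fixed scheme $\{P=0\}$ of $\mu_2$ on the $u$-line is non-empty, reduced and $H$-stable. Since $H$ is connected, it fixes each point of this scheme. After a translation, we have $a_0=0$. The component of $u$ of weight $a_1$ is then of the form $s=u+\beta_2u^2+\beta_4u^4$ with $\beta_2,\beta_4\in k$. Substituting~\eqref{eq:aut} into $s$ and comparing with $a_1s$, we obtain
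$$
a_2=\beta_2(a_1+a_1^2),\qquad a_4=\beta_2a_2^2+\beta_4(a_1+a_1^4)
$$
in $k[a_1]/(a_1^n-1)$. The conditions $a_2^4=a_4^2=0$ imply that $\beta_4=0$, and that $\beta_2=0$ unless $n=4$. In the same way, there is a semi-invariant $t=v+\beta_2'v^2$ whose weight generates the character group of $H$.

If $\beta_2=0$, then $u/t^j$ is invariant for some $j$, and $K_0=k(v)^H(u/t^j)$ is rational. Hence $n=4$ and $\beta_2\beta_2'\ne0$. After scaling, we have $s=u+u^2$ and $t=v+v^2$. Put $x=u^4$ and $y=v^4$, so that (i) holds. If $s$ and $t$ have the same weight, then $K_0=k(x,y,w)$ with $w=s/t$ and $x^2+x=w^4(y^2+y)$. This is the rational field $k(w,x+w^2y)$. So the weights are opposite, $K_0=k(x,y,st)$, and $K_0$ is the function field of the quartic surface
$$
w^4=xy(x+z)(y+z).
$$
The right-hand side has seven critical points, namely the points of $\P^2(\F_2)$, and they are non-degenerate. Hence the quartic has seven singular points of type $A_3$. It is therefore equal to $Y$, and its minimal resolution is a $K3$ surface. With $\xi=y/w^2$ and $\xi'=w(\xi^2+1/(x^2+x))$, the affine equation becomes $\xi'^2=\xi^3+\xi/(x^2+x)$. Putting $x=1/(T+1)$ and rescaling $\xi$ and $\xi'$, we get
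$$
\xi'^2=\xi^3+(T^5+T^3)\,\xi .
$$
By Elkies and Sch\"utt~\cite[Section 8.13]{ES}, this is a Weierstrass equation of the supersingular $K3$ surface with Artin invariant $1$. Thus (ii) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Let $X$ be a $K3$ surface birational to $(C\times C)/G$. We may assume that $G$ acts faithfully. Let $G^0$ be its identity component, and put $K_0:=k(u,v)^{G^0}$. The finite group $\Gamma:=G(k)$ acts faithfully on $K_0$, because $k(u,v)/K_0$ is purely inseparable, and we have $k(X)=K_0^\Gamma$. A non-zero regular $2$-form on $X$ pulls back to a non-zero regular $2$-form on a smooth projective model of $K_0$. So $K_0$ is not rational. Let $x$, $y$ and $Y$ be as in Proposition~\ref{prop:inf}, and let $X_0$ be the minimal resolution of $Y$.

\begin{claim}\label{claim:odd}
The order of $\Gamma$ is odd.
\end{claim}

\begin{proof}
Suppose that $g\in\Gamma$ has order $2$. By (i), $g$ preserves or exchanges the rings $k[x]$ and $k[y]$. Hence it acts on $\P^2$ by a linear involution. In characteristic $2$, such an involution fixes a line pointwise. Since $Y\to\P^2$ is bijective, $g$ fixes a curve of $Y$ pointwise, and therefore also a curve of $X_0$.

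The rational map $\pi:X_0\dashrightarrow X$ is defined at a general point of this curve. It is \'etale there, because a non-zero regular $2$-form on the $K3$ surface $X_0$ vanishes nowhere. Since $\pi\circ g=\pi$ and $g$ fixes this point, $g$ is the identity. This is a contradiction.
\end{proof}

The surface $X$ is unirational, and hence supersingular by Shioda~\cite{ShiodaU}. Blowing up points of $X_0$, we obtain a morphism $\pi:\tilde X_0\to X$ of odd degree. Since $\pi_*\pi^*$ is multiplication by this degree, $\pi^*\NS(X)\otimes\Z_2$ is an orthogonal direct summand of $\NS(\tilde X_0)\otimes\Z_2$, and its form is an odd multiple of that of $\NS(X)\otimes\Z_2$. Blowing up changes the discriminant only by a sign. Therefore $2^{2\sigma(X)}$ divides $2^{2\sigma(X_0)}$, and $\sigma(X)\le\sigma(X_0)\le3$. This completes the proof of Theorem~\ref{thm:sharp}.

\begin{remark}
Theorem~\ref{thm:main} can be used to count surfaces over a finite field $\F_q$ with $q=4^n$. The group $\PGL_2(\F_4)$ is transitive on $\F_{16}\setminus\F_4$, and acts freely outside $\P^1(\F_{16})$. So the number of $K3$ surfaces over $\F_q$ with Picard number $22$ and Artin invariant $2$ is $(q-4)/60$ for odd $n$, and $(q+44)/60$ for even $n$. The surface $S$ has $q^2+7q+1$ rational points, of which $27(q-4)+45$ lie on lines. The difference is $(q-4)(q-16)$. Hence Picard number $22$ with Artin invariant $3$ occurs over $\F_q$ exactly when $q\ge64$.
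\end{remark}

\end{document}
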